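# Linear Codes Fall Polynomially Short of the Preparata Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a new upper bound on the length of binary linear codes that correct two errors. With $r=4k-1$ check bits, the nonlinear Preparata code has length $4^k-1$. We show that a linear code has length less than $4^k-(\sqrt{17}-4)2^k$. Equivalently, a Sidon set in $\mathbb F_2^r$ has at most $2^{(r+1)/2}-\Omega(2^{r/4})$ elements when $r\equiv 3 \pmod 4$. To our knowledge, this is the first improvement of the sphere-packing bound for these codes by a power of the length.

## 1 Introduction

How long can a binary linear code with $r$ check bits be, if it corrects two errors? Denote the largest length by $n(r)$. Determining $n(r)$ is one of the oldest problems in coding theory. It is also a problem of additive combinatorics, since $n(r)+1$ is the largest size of a Sidon set in $\mathbb F_2^r$. BCH codes and the sphere-packing bound [5] give

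$$2^{\lfloor r/2\rfloor}\;\le\; n(r)+1\;<\;2^{(r+1)/2}+\tfrac12 .$$

The upper bound has been hard to improve, and nonlinear codes explain why. For $r=4k-1$ and $k\ge2$, Preparata [7] constructed a code of distance $5$ and length $n=4^k-1$ with $2^{n-r}$ words. For these $r$, no argument that is valid for general codes can lower the bound on the length even by one. This excludes Delsarte's linear program [3] and all its refinements that apply to general codes.

We show that linearity costs at least a constant times the square root of the length. For $r=4k-1$ and $k\ge 2$,

$$n(r)+1\;<\;2^{(r+1)/2}-(\sqrt{17}-4)\,2^{(r+1)/4}+\tfrac12 ,$$

where $\sqrt{17}-4=0.1231\ldots$. In particular, the gap between the longest linear and the longest nonlinear codes grows exponentially in $k$.

The proof rests on the fact that the dual of a linear code is closed under addition. If a code is close to the sphere-packing bound, then most dual weights lie near one of two values. A parity obstruction prevents this from happening throughout the span of any $k+1$ independent dual words. Averaging over all such tuples gives the bound.

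Our result falls short of determining the asymptotics of $n(r)$. It does not change the leading term $2^{(r+1)/2}$, and it applies only when $r\equiv3\pmod 4$.

### 1.1 Related Work

The closest earlier result is due to Brouwer and Tolhuizen [1]. They sharpened the Johnson bound for linear codes and proved that no linear code has the parameters of a Preparata code. Their bound gives $n(r)+1\le 2^{(r+1)/2}-2$ for odd $r\ge7$. Czerwinski and Pott [2] obtained a corresponding improvement for even $r$, and give an account of the connection with Sidon sets. In both works the gain over the sphere-packing bound is an additive constant.

The parity argument in Section 4 goes back to Nyberg [6]. She used it to show that a perfect nonlinear map $\mathbb F_2^n\to\mathbb F_2^m$ must have $m\le n/2$. Her argument concerns spectra that are exactly flat. We apply it to all translates of a set at once, which turns it into an inequality for arbitrary spectra.

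### 1.2 Organization of this Paper

Section 2 fixes notation and passes from codes to sets. Section 3 proves the bound, assuming one lemma, and discusses its hypotheses. The lemma is proved in Section 4. The appendix lists numerical values.

## 2 Notation and Preliminaries

### 2.1 Fourier Analysis on the Cube

For $x,y\in\mathbb F_2^r$ let $\chi_x(y)=(-1)^{\langle x,y\rangle}$. We use the unnormalized Fourier transform

$$\hat w(y)=\sum_{x}w(x)\chi_x(y),\qquad w:\mathbb F_2^r\to\mathbb R .$$

Parseval's identity reads $\sum_y\hat w(y)^2=2^r\sum_x w(x)^2$.

For a set $S\subseteq\mathbb F_2^r$ we write $f_S=\widehat{\mathbf 1_S}$, so that $f_S(0)=|S|$. Let $U$ be a linear subspace. The sum $\sum_{y\in U}\chi_x(y)$ equals $|U|$ if $x\in U^\perp$, and vanishes otherwise. Hence, for every $a\in\mathbb F_2^r$,

$$\sum_{y\in U}\chi_a(y)f_S(y)=|U|\cdot|S\cap(a+U^\perp)|. \tag{1}$$

### 2.2 Codes and Sidon Sets

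A linear code of length $n$ with $r$ check bits is the kernel of an $r\times n$ binary matrix, whose columns we denote by $h_1,\dots,h_n$. It corrects two errors if and only if no nonempty collection of at most four columns sums to zero.

**Definition 1.** For $S\subseteq\mathbb F_2^r$, let $A(S)$ be the number of $4$-element subsets of $S$ with sum zero. We call $S$ a *Sidon set* if $A(S)=0$.

Suppose that the code has distance at least $3$. Then $S=\{0,h_1,\dots,h_n\}$ has $n+1$ elements, and $A(S)$ is the number of codewords of weight $3$ or $4$. So the code corrects two errors exactly when $S$ is a Sidon set.

Conversely, $A(S)$ is invariant under translation, so every nonempty Sidon set has a translate of this form. The largest size of a Sidon set in $\mathbb F_2^r$ is therefore $n(r)+1$.

## 3 The New Bound

Throughout this section $k\ge2$, $r=4k-1$ and $S\subseteq\mathbb F_2^r$. Put

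$$Q=2^k,\qquad N=|S|=Q^2-\delta .$$

Thus $2^r=Q^4/2$. The integer $\delta$, which may have either sign, measures how much shorter than the Preparata code the corresponding linear code is.

We compare two estimates on the distance of $f_S^2$ from the constant $Q^2$. The first says that this distance is small when $S$ is a large Sidon set.

**Proposition 1.**

$$2^{1-r}\sum_{y\ne0}\bigl(f_S(y)^2-Q^2\bigr)^2\;\le\;48A(S)+(8\delta+4)Q^2-2\delta(\delta-2).$$

*Proof.* For $x\neq0$, let $\nu(x)$ be the number of $2$-element subsets of $S$ with sum $x$. Define

$$w(x)=\begin{cases}2(\nu(x)-1)& x\ne0,\\ -(\delta+2)& x=0.\end{cases}$$

Expanding the square gives $f_S(y)^2=N+2\sum_{x\ne0}\nu(x)\chi_x(y)$. For $y\ne0$ we have $\sum_{x\neq0}\chi_x(y)=-1$, and therefore

$$\hat w(y)=f_S(y)^2-N+2-(\delta+2)=f_S(y)^2-Q^2 .$$

By Parseval's identity,

$$2^{1-r}\sum_{y\ne0}\bigl(f_S(y)^2-Q^2\bigr)^2\le 2\sum_x w(x)^2=8\sum_{x\ne0}(\nu(x)-1)^2+2(\delta+2)^2. \tag{2}$$

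Two distinct pairs with the same sum are disjoint, and their union has sum zero. Each $4$-element set with sum zero arises in this way from exactly three splittings. Hence

$$\sum_{x\ne0}\binom{\nu(x)}2=3A(S),\qquad \sum_{x\neq0}\nu(x)=\binom N2 .$$

Since $(\nu-1)^2=2\binom\nu2-\nu+1$, we obtain

$$\sum_{x\ne0}(\nu(x)-1)^2=6A(S)-\binom N2+\frac{Q^4}{2}-1=6A(S)+\delta Q^2+\frac{Q^2-\delta^2-\delta}{2}-1 .$$

Substituting this in (2) gives the claim. ∎

The second estimate goes in the opposite direction, and it holds on every single subspace of dimension $k+1$.

**Lemma 1.** For every linear subspace $U\subseteq\mathbb F_2^r$ of dimension $k+1$,

$$\sum_{y\in U\setminus\{0\}}\bigl(|f_S(y)|-Q\bigr)^2\;\ge\;Q^2-\delta^2 .$$

We prove the lemma in Section 4. Together, the two estimates give our main result.

**Theorem 1.** Let $k\ge2$, $r=4k-1$ and $Q=2^k$.

1. Every set $S\subseteq\mathbb F_2^r$ of size $Q^2-\delta$ satisfies
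$$48A(S)\;\ge\;Q\,\bigl(Q^2-4Q-8Q\delta-\delta^2\bigr)+2\delta(\delta-2).$$

2. The largest size of a Sidon set in $\mathbb F_2^r$ satisfies
$$n(r)+1\;\le\;Q^2+4Q-\sqrt{17Q^2-4Q}\;<\;Q^2-(\sqrt{17}-4)\,Q+\tfrac12 .$$

Part 1 is informative even for $\delta=0$. It says that a linear code of distance at least $3$, with the length and size of the Preparata code, has at least $(Q^3-4Q^2)/48$ words of weight $3$ or $4$. For $k\ge3$ this is a quantitative form of the nonexistence theorem of [1].

*Proof.*

1. Let $U$ be a uniformly random subspace of dimension $k+1$. The group $\mathrm{GL}(r,2)$ acts transitively on the nonzero vectors, so each $y\neq0$ lies in $U$ with probability
$$\frac{2Q-1}{2^r-1}\le\frac{2Q}{2^r}.$$
Taking expectations in Lemma 1 gives
$$\frac{2Q}{2^r}\sum_{y\ne0}\bigl(|f_S(y)|-Q\bigr)^2\ge Q^2-\delta^2 .$$
For every real $t$ we have $(t^2-Q^2)^2=(|t|+Q)^2(|t|-Q)^2\ge Q^2(|t|-Q)^2$. Consequently,
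$$2^{1-r}\sum_{y\ne0}\bigl(f_S(y)^2-Q^2\bigr)^2\ge Q\,(Q^2-\delta^2).$$
Comparing this with Proposition 1 yields the claim.

2. Let $S$ be a Sidon set. Its $\binom N2$ pair sums are distinct and nonzero, so $N(N-1)<Q^4$. Hence $N\le Q^2$, that is, $\delta\ge0$.

   Since $2\delta(\delta-2)\ge-2$, part 1 with $A(S)=0$ gives
$$Q\,\bigl(\delta^2+8Q\delta+4Q-Q^2\bigr)\ge-2 .$$
The expression in parentheses is an integer and $Q\ge4$, so this expression is nonnegative. Equivalently, $(\delta+4Q)^2\ge17Q^2-4Q$. As $\delta\ge 0$, it follows that
$$\delta\ge\sqrt{17Q^2-4Q}-4Q ,$$
which is the first inequality. The second holds because, for $Q\geq4$,
$$17Q^2-4Q-\Bigl(\sqrt{17}\,Q-\tfrac12\Bigr)^2=(\sqrt{17}-4)Q-\tfrac14>0 . \qquad ∎$$

### 3.1 On the role of linearity

Let $c_y=(\langle h_i,y\rangle)_{i=1}^n$ be the dual word indexed by $y$, and let $|c_y|$ be its Hamming weight. Then $f_S(y)=N-2|c_y|$. Proposition 1 is thus a statement about the first four moments of the dual weight distribution. Such moment identities have counterparts for general codes [3].

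Lemma 1 is the step that requires linearity, since it constrains the joint weights of all the words in a span. The conclusion fails even for codes that are linear over $\mathbb Z_4$, because versions of the extended Preparata codes have that structure [4].

### 3.2 On the condition $r\equiv3\pmod4$

For any $r$, a Sidon set whose size is close to $2^{(r+1)/2}$ has most of its Fourier coefficients close to $\pm2^{(r+1)/4}$. The congruence behind Lemma 1 uses the fact that twice this number is the size of a subspace. This is so only when $r\equiv3\pmod4$. For the other residues the number is irrational, and we leave open whether a power saving holds there.

## 4 On Fourier Coefficients along a Subspace

It remains to prove Lemma 1. We round each Fourier coefficient to $\pm Q$. By (1), each character sum of the rounding errors then lies in a fixed residue class modulo $2Q$. Orthogonality of characters turns this into a lower bound on the errors themselves.

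*Proof of Lemma 1.* For $y\in U\setminus\{0\}$, let $g(y)=1$ if $f_S(y)\ge0$, and $g(y)=-1$ otherwise. Put $e(y)=f_S(y)-Qg(y)$, so that

$$e(y)^2=\bigl(|f_S(y)|-Q\bigr)^2 .$$

Extend $e$ to all of $U$ by $e(0)=f_S(0)-Q^2=-\delta$. For $a\in\mathbb F_2^r$ define

$$E(a)=\sum_{y\in U}\chi_a(y)\,e(y).$$

Since $|U|=2Q$, identity (1) gives

$$E(a)=2Q\cdot|S\cap(a+U^\perp)|\;-\;Q^2\;-\;Q\sum_{y\in U\setminus\{0\}}\chi_a(y)g(y).$$

The first two terms are divisible by $2Q$, because $Q$ is even. The last sum has $2Q-1$ terms, each equal to $\pm1$, so it is odd. Therefore $E(a)$ is an odd multiple of $Q$, and $E(a)^2\ge Q^2$ for every $a$.

The functions $a\mapsto\chi_a(y)$, for $y\in U$, are orthonormal with respect to the uniform distribution on $\mathbb F_2^r$. Averaging over $a$, we conclude that

$$Q^2\le2^{-r}\sum_aE(a)^2=\sum_{y\in U}e(y)^2=\delta^2+\sum_{y\in U\setminus\{0\}}\bigl(|f_S(y)|-Q\bigr)^2 . \qquad ∎$$

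## A Appendix: Numerical Results

The last column is $Q^2-1-\delta$, where $\delta$ is the least nonnegative integer with $\delta^2+8Q\delta+4Q\ge Q^2$. It improves on [1] for every $r\equiv3\pmod 4$ from $r=19$ on.

| $r$ | Length of the Preparata code | Bound on $n(r)$ from [1] | Bound on $n(r)$ from Theorem 1 |
|---:|---:|---:|---:|
| 15 | 255 | 253 | 253 |
| 19 | 1023 | 1021 | **1019** |
| 23 | 4095 | 4093 | **4087** |
| 27 | 16383 | 16381 | **16367** |
| 31 | 65535 | 65533 | **65503** |
| 35 | 262143 | 262141 | **262080** |
| 39 | 1048575 | 1048573 | **1048449** |
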